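\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\hp}{\widehat{\mathbb{P}}}
\newcommand{\he}{\widehat{\mathbb{E}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\eq}{\mathbf{e}_q}

\begin{document}

\title{On continuous state branching processes: an elementary proof of time reversal and self-similarity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kyprianou and Pardo showed that a continuous state branching process, read backwards from its extinction time, is the Lamperti time change of the dual L\'evy process conditioned to stay positive. We prove this for every branching mechanism satisfying Grey's condition, using only optional stopping, the Markov property and the reversal of a L\'evy process at a fixed time. The Williams-type identity on which the original proof rests is proved along the way, with no excursion theory and no general theorem on time reversal. The same calculation gives the entrance law of the reversed process and, in the stable case, the L\'evy processes underlying the self-similar branching process, its reversal and its conditioned version.
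\end{abstract}

\section{Introduction.}

Our aim is to give a short and complete proof of the time reversal theorem of Kyprianou and Pardo \cite[Theorem 1]{KP}. This is done in Section 2.1. In Sections 2.2, 3 and 4 we deduce its stable form and the accompanying self-similarity statements \cite[Theorem 3, Corollaries 2 and 3]{KP}. Numbering refers to the arXiv version of \cite{KP}. The results are known, and our contribution is the proof. We first introduce the processes involved and list the standard facts that will be used.

\subsection{Spectrally positive L\'evy processes}

Let $X$ be the canonical process on the Skorokhod space. Under $\p_x$ it is a L\'evy process started at $x$, which has no negative jumps and is not a subordinator, and
\[
\e_x\big(e^{-\lambda X_t}\big)=e^{-\lambda x+t\psi(\lambda)},\qquad \lambda\geq 0 .
\]
The dual law $\hp_x$ is that of $x-X$ under $\p_0$. For $q\geq0$, let $\Phi(q)$ be the largest solution of $\psi(\lambda)=q$. We put
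\[
\tau_x^-=\inf\{t\geq 0:X_t\leq x\},\qquad \tau=\tau_0^-,\qquad \sigma_x=\sup\{t\geq 0:X_t\leq x\}.
\]

Let $x<y$ and work under $\p_y$. When $\tau_x^-$ is finite, the path is continuous at that time and takes the value $x$. Quasi-left-continuity along the times $\tau^-_{x+1/n}$ shows that, almost surely,
\begin{equation}\label{inf}
\inf_{s\leq t}X_s>x\qquad\text{for all } t<\tau_x^- .
\end{equation}
Optional stopping of the martingale $e^{-\Phi(q)X_t-qt}$ gives
\begin{equation}\label{fp}
\e_y\big(e^{-q\tau}\big)=e^{-\Phi(q)y},\qquad q,y>0 .
\end{equation}
In particular $\tau$ is almost surely finite when $\Phi(0)=0$.

Fix $r>0$ and set $X_{0-}=X_0$. Under $\p_0$, the process $(X_{(r-u)-}-X_r,\,0\leq u\leq r)$ is distributed as $(-X_u,\,0\leq u\leq r)$, as one sees by comparing increments \cite[Lemma II.2]{Be}. Start the path at $x$, integrate over $x\in\mathbb{R}$, and take the end point $z$ as the new variable of integration. Keeping only the paths with positive infimum and using (\ref{inf}), we find that
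\begin{equation}\label{dual}
\int_0^\infty \e_x\big(G(X_{(r-\cdot)-});\,r<\tau\big)\,\ud x=\int_0^\infty \he_z\big(G(X);\,r<\tau\big)\,\ud z
\end{equation}
for every measurable functional $G\geq0$ of a path on $[0,r]$. This is the only fact about time reversal that we take as input.

\subsection{Conditioning to stay positive}

The scale function $W$ vanishes on $(-\infty,0)$, is continuous and nondecreasing on $[0,\infty)$, is positive on $(0,\infty)$, and satisfies
\begin{equation}\label{SF}
\int_0^\infty e^{-\lambda x}W(x)\,\ud x=\frac1{\psi(\lambda)},\qquad\lambda>\Phi(0).
\end{equation}
As in \cite[Chapter VII]{Be} and \cite{KP}, the dual process conditioned to stay positive and started at $x>0$ is the strong Markov process whose probability law $\hp^\uparrow_x$ is given by the Doob transform
\begin{equation}\label{doob}
\he^\uparrow_x\big(F(X)\big)=\frac1{W(x)}\,\he_x\big(F(X)W(X_r);\,r<\tau\big),
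\end{equation}
for $F\geq0$ depending on the path up to time $r$. The law $\hp^\uparrow$ is by definition the weak limit of $\hp^\uparrow_x$ as $x\downarrow0$. The existence of this limit will come out of our proof.

\subsection{Continuous state branching processes}

For a path which is positive after time $0$ and up to its lifetime, let
\[
A_t=\int_0^t\frac{\ud s}{X_s},\qquad \theta(t)=\inf\{s\geq0:A_s>t\}.
\]
We call $X_\theta$ the \emph{CB-Lamperti transform} of $X$. By \cite{La1}, the transform $Y$ of $(X,\p_x)$ stopped at $\tau$ is the continuous state branching process (CB-process) with mechanism $\psi$ and initial value $x$. Its extinction time $T=\inf\{t:Y_t=0\}$ equals $A_\tau$ if $\tau<\infty$, and is infinite otherwise. Grey's condition is
\begin{equation}\label{grey}
\int^\infty\frac{\ud \lambda}{\psi(\lambda)}<\infty .
\end{equation}
The following classical formulae (see \cite{Gr}) are needed only from Section 2.2 onwards. One has $\e_x(e^{-\lambda Y_t})=e^{-xu_t(\lambda)}$, where $\partial_tu_t=-\psi(u_t)$ and $u_0(\lambda)=\lambda$. Under (\ref{grey}),
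\begin{equation}\label{ext}
\p_x(T\leq t)=e^{-xv_t},\qquad\text{where } v_t>\Phi(0)\text{ solves }\int_{v_t}^\infty\frac{\ud\lambda}{\psi(\lambda)}=t .
\end{equation}

\subsection{Self-similarity and the pssMp-Lamperti representation}

This subsection is used only in Sections 3 and 4. A positive self-similar Markov process (pssMp) of index $a>0$ is a standard Markov process $(V,\mathbb{Q}_x)$ on $(0,\infty)$, possibly absorbed at $0$ at a time $\zeta$, such that $(kV_{k^{-a}t},\,t\geq0)$ under $\mathbb{Q}_x$ has law $\mathbb{Q}_{kx}$ for all $k,x>0$. Lamperti's theorem \cite{La2} states that $\log(V/x)$, time changed by the inverse of $\int_0^\cdot V_s^{-a}\ud s$, is a possibly killed L\'evy process $\eta$ whose law does not depend on $x$. Equivalently,
\[
V_t=x\exp\big\{\eta_{h(tx^{-a})}\big\}\quad\text{for } t<\zeta,\qquad h(t)=\inf\Big\{s:\int_0^se^{a\eta_u}\ud u>t\Big\}.
\]
We say that $\eta$ \emph{underlies} $V$. For real $p$, write $E(e^{p\eta_u})=e^{u\kappa(p)}$, where killed paths contribute $0$. A change of variable gives
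\begin{equation}\label{mellin}
\mathbb{Q}_x\Big(\int_0^\zeta V_t^{p-a}\,\ud t\Big)=x^p\int_0^\infty E\big(e^{p\eta_u}\big)\,\ud u=-\frac{x^p}{\kappa(p)},
\end{equation}
the last equality holding whenever the expectation on the left is finite.

\section{Time reversed CB-processes.}

The proof in \cite{KP} has two substantial inputs. The first is Bertoin's extension \cite[Theorem VII.18]{Be} of Williams' reversal of Brownian motion \cite{Wi}. Identities of this type are obtained from the duality theory of Markov processes or from excursion theory; see Chaumont \cite{Ch}, Duquesne \cite{Du}, and Bertoin and Savov \cite{BS}, who verify in detail the hypotheses of Nagasawa's theorem \cite{Na}. The second input is the finiteness of the clock $A$ under $\hp^\uparrow$, which \cite{KP} derive from the excursion measure, the renewal measure of the ladder heights and estimates on $W$. For later work on branching processes seen from extinction, see \cite{BP,DL}.

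We obtain both inputs from one occupation formula. The saving comes from never having to prove beforehand that the reversed path is Markovian, and from needing no prior information on $\hp^\uparrow$. We compute the law of the whole reversed path after one independent exponential time, and then let that time tend to $0$.

Several ingredients are borrowed. Integrating over time to turn duality into reversal is the classical mechanism of Nagasawa \cite{Na} and of Chung and Walsh \cite{CW}. Building a conditioned process from reversed pieces goes back to Tanaka \cite{Ta}, and a L\'evy process issued from infinity appears in \cite{BS}. Formula (\ref{green}) is well known (see \cite[Chapter 8]{Ky}), and the pathwise step that ends the proof of Theorem \ref{main} is the one in \cite{KP}. Everything we need from these sources is proved below.

\subsection{Time reversal.}

We first reduce to the case $\Phi(0)=0$. Let $\rho=\Phi(0)$, and let $\p_y^\natural$ have density $e^{-\rho(X_t-y)}$ with respect to $\p_y$ up to each time $t$. Under $\p_y^\natural$, $X$ has exponent $\psi(\rho+\cdot)$, whose largest zero is $0$, so $\tau$ is finite. At time $\tau$ the density is the constant $e^{\rho y}$. Hence $\p^\natural_y$ and $\p_y(\,\cdot\,|\,\tau<\infty)$ agree up to time $\tau$. The new scale function is $e^{-\rho x}W(x)$, and the new dual law has density $e^{\rho(X_t-x)}$ with respect to $\hp_x$. These exponentials cancel in (\ref{doob}), so the laws $\hp^\uparrow_x$ are unchanged, as is condition (\ref{grey}). \emph{In the construction and all the proofs of this section we therefore assume $\Phi(0)=0$.}

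On an auxiliary space with probability $P$, take independent paths $X^1,X^2,\ldots$, where $X^n$ is distributed as $(X,\p_n)$ run until $\tau^-_{n-1}$. Reverse each of them, so that the $n$th goes from $n-1$ to $n$, and concatenate them in this order. Their durations are positive and identically distributed, so we obtain a c\`adl\`ag path $R=(R_t,\,t\geq0)$. It starts at $0$, has no positive jumps, tends to $\infty$, and is positive for $t>0$ by (\ref{inf}).

By the strong Markov property, running $X^n,\ldots,X^1$ in succession gives a copy of $(X,\p_n)$ up to time $\tau$. For $0<y<n$, its portion after $\tau^-_y$ is a copy of $(X,\p_y)$ up to time $\tau$. By (\ref{inf}), reversal turns this first passage time into the last passage time $\sigma_y(R)$. Thus
\begin{equation}\label{R}
\big(R_t,\,0\leq t<\sigma_y(R)\big)\ed\Big\{\big(X_{(\tau-t)-},\,0\leq t<\tau\big),\p_y\Big\},\qquad y>0 .
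\end{equation}

\begin{lemma}\label{occ}
Suppose that $\Phi(0)=0$ and put $W_y(x)=W(x)-W(x-y)$. For $y>0$ and measurable $g\geq0$,
\begin{equation}\label{green}
\e_y\int_0^\tau g(X_s)\,\ud s=\int_0^\infty g(x)W_y(x)\,\ud x,\qquad
E\int_0^\infty g(R_t)\,\ud t=\int_0^\infty g(x)W(x)\,\ud x .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda>0$, stop the martingale $e^{-\lambda X_t}-\psi(\lambda)\int_0^te^{-\lambda X_s}\ud s$ at $t\wedge\tau$ and let $t\to\infty$. This gives
\begin{equation}\label{dynkin}
\e_y\int_0^\tau e^{-\lambda X_s}\,\ud s=\frac{1-e^{-\lambda y}}{\psi(\lambda)},
\end{equation}
which by (\ref{SF}) is the Laplace transform of $W_y$. The first formula follows. The second follows from (\ref{R}), since $\sigma_y(R)\uparrow\infty$ and $W_y\uparrow W$ as $y\uparrow\infty$.
\end{proof}

\begin{proposition}\label{key}
The weak limit $\hp^\uparrow$ exists and is the law of $R$.
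\end{proposition}

\begin{proof}
Fix $q,r>0$ and a measurable functional $F\geq0$ of a path on $[0,r]$. Then
\begin{align*}
E\int_0^\infty qe^{-qt}F(R_{t+\cdot})\ind_{\{t+r<\sigma_y(R)\}}\ud t
&=\e_y\int_0^\infty qe^{-q(\tau-s-r)}F(X_{(s+r-\cdot)-})\ind_{\{s+r<\tau\}}\ud s\\
&=\int_0^\infty W_y(x)\,\e_x\Big(qe^{-\Phi(q)X_r}F(X_{(r-\cdot)-});\,r<\tau\Big)\ud x .
\end{align*}
The first equality is (\ref{R}) with the substitution $s=\tau-r-t$. The second uses the Markov property at $s+r$ with (\ref{fp}), and then at $s$ with Lemma \ref{occ}. Let $y\uparrow\infty$ and apply (\ref{dual}) to $G(\omega)=qe^{-\Phi(q)\omega_0}F(\omega)W(\omega_r)$. If $\eq$ is an independent exponential time of rate $q$, the result reads, by (\ref{doob}),
\begin{equation}\label{exp}
E\big(F(R_{\eq+\cdot})\big)=\int_0^\infty \he^\uparrow_z\big(F(X)\big)\,\mu_q(\ud z),\qquad \mu_q(\ud z)=qe^{-\Phi(q)z}W(z)\,\ud z .
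\end{equation}
As $r$ is arbitrary, $R_{\eq+\cdot}$ is the conditioned dual process with initial law $\mu_q$.

Now fix $x>0$, and let $H_x$ and $H_x^q$ be the first times after $0$ and after $\eq$, respectively, at which $R$ is in $[x,\infty)$. Since $R$ has no positive jumps, the strong Markov property of the process in (\ref{exp}) gives, for bounded $F$,
\[
E\big(F(R_{H^q_x+\cdot});\,R_{\eq}<x\big)=P(R_{\eq}<x)\,\he^\uparrow_x\big(F(X)\big).
\]
On the event $\{\eq<H_x\}$ we have $R_{\eq}<x$ and $H^q_x=H_x$, and the probability of this event tends to $1$ as $q\to\infty$. Hence
\begin{equation}\label{post}
R_{H_x+\cdot}\ \text{ has law }\ \hp^\uparrow_x .
\end{equation}
As $x\downarrow0$ we have $H_x\downarrow0$, so $R_{H_x+\cdot}\to R$ almost surely in the Skorokhod topology.
\end{proof}

Together, (\ref{R}) and Proposition \ref{key} are the identity of Williams and Bertoin. We come to the main theorem. The conditioning on extinction in its statement is void unless $Y$ is supercritical.

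\begin{theorem}[Kyprianou and Pardo]\label{main}
Assume (\ref{grey}). Then $\hp^\uparrow$-almost surely $A_t<\infty$ for all $t$, and for each $y>0$,
\[
\Big\{\big(Y_{(T-t)-},\,0\leq t<T\big),\ \p_y(\,\cdot\,|\,T<\infty)\Big\}\ed\Big\{\big(X_{\theta(t)},\,0\leq t<A_{\sigma_y}\big),\ \hp^\uparrow\Big\}.
\]
\end{theorem}

\begin{proof}
Since $e^{-x}/x=\int_1^\infty e^{-\lambda x}\ud\lambda$, Lemma \ref{occ} and (\ref{SF}) give
\[
E\int_0^\infty\frac{e^{-R_t}}{R_t}\,\ud t=\int_1^\infty\frac{\ud\lambda}{\psi(\lambda)}<\infty .
\]
As $R$ is locally bounded, its clock is finite at all times. By (\ref{R}), $T=A_\tau$ is then almost surely finite. (Before the reduction to $\Phi(0)=0$, this says that $\{T<\infty\}=\{\tau<\infty\}$ almost surely, so the two conditionings agree.)

Under $\p_y$, the path $\check X_t=X_{(\tau-t)-}$ has clock $\check A_t=T-A_{\tau-t}$. The map $A$ is an increasing homeomorphism from $[0,\tau]$ onto $[0,T]$ and $Y\circ A=X$, so
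\[
Y_{(T-\check A_t)-}=Y_{(A_{\tau-t})-}=X_{(\tau-t)-}=\check X_t,\qquad 0\leq t<\tau .
\]
Thus the reversal of $Y$ is the CB-Lamperti transform of $\check X$. By (\ref{R}) and Proposition \ref{key}, $\check X$ has the law of $(X_t,\,0\leq t<\sigma_y)$ under $\hp^\uparrow$.
\end{proof}

\subsection{Entrance law.}

Let $Z$ be the CB-Lamperti transform of $R$, so that $Z$ has the law of $(X_\theta,\hp^\uparrow)$. In the stable case, \cite{KP} describe this process by means of the convergence theorems for pssMps in \cite{CC2}. The construction above gives the description directly and for general $\psi$. Laws of the form (\ref{ent}) also arise in the work of Liu, Ren and Yang \cite{LRY} on CB-processes conditioned on their extinction time.

\begin{corollary}\label{entrance}
Assume (\ref{grey}). Then $Z$ has infinite lifetime. It is a Markov process with the semigroup of $(X_\theta,\hp^\uparrow_x)$, $x>0$, and is the weak limit of these processes as $x\downarrow0$. For $t>0$,
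\begin{equation}\label{ent}
P(Z_t\in\ud x)=\psi(v_t)\,e^{-xv_t}\,W(x)\,\ud x .
\end{equation}
\end{corollary}

\begin{proof}
The reduction to $\Phi(0)=0$ replaces $v_t$ by $v_t-\rho$ and leaves (\ref{ent}) unchanged. By Theorem \ref{main} and (\ref{ext}), $\hp^\uparrow(A_\infty\leq t)\leq e^{-yv_t}$ for every $y$, so the lifetime is infinite.

For $0<\epsilon<x$, (\ref{post}) and the strong Markov property under $\hp^\uparrow_\epsilon$ show that $R_{H_x+\cdot}$ is independent of the piece of $R$ between $H_\epsilon$ and $H_x$. Letting $\epsilon\downarrow0$, it is independent of $R$ stopped at $H_x$. Let $a_x=\int_0^{H_x}\ud s/R_s$, the time at which $Z$ first reaches $x$. Then $Z_{a_x+\cdot}$ is a copy of $(X_\theta,\hp^\uparrow_x)$, independent of $Z$ stopped at $a_x$. This copy is Markovian, being a strong Markov process time changed by the inverse of a continuous additive functional. So $Z$ has the Markov property at time $t$, with the stated semigroup, on the event $\{a_x\leq t\}$. Since $a_x\downarrow0$ as $x\downarrow0$, the Markov property and the weak convergence both follow.

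For measurable $f,g\geq0$, we use in turn Theorem \ref{main}, the Markov property of $Y$, the substitution $s=A_u$ and Lemma \ref{occ} to get
\[
\he^\uparrow\int_0^{A_{\sigma_y}}f(t)g(X_{\theta(t)})\,\ud t=\e_y\int_0^Tf(T-s)g(Y_s)\,\ud s=\int_0^\infty \frac{W_y(x)}{x}\,g(x)\,\e_x\big(f(T)\big)\,\ud x .
\]
By (\ref{ext}), $T$ has density $x\psi(v_t)e^{-xv_t}$ under $\p_x$. Letting $y\uparrow\infty$, we obtain
\[
E\big(g(Z_t)\big)=\psi(v_t)\int_0^\infty g(x)e^{-xv_t}W(x)\,\ud x
\]
for almost every $t$. When $g$ is continuous with compact support, both sides are right-continuous in $t>0$, so they agree for all $t>0$.
\end{proof}

\section{Self-similar CB-processes.}

From now on $\psi(\lambda)=c\lambda^\alpha$, with $c>0$ and $\alpha\in(1,2]$. Writing $\beta=\alpha-1$, we have
\[
W(x)=\frac{x^{\beta}}{c\,\Gamma(\alpha)},\qquad u_t(\lambda)=\big(c\beta t+\lambda^{-\beta}\big)^{-1/\beta},\qquad v_t=(c\beta t)^{-1/\beta}.
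\]
The process $(X,\p_x)$ stopped at $\tau$ is a pssMp of index $\alpha$. So is $(X,\hp^\uparrow_x)$, because $W$ is a power. The L\'evy processes underlying them were identified in \cite{CC1,CKP}, and \cite{KP} quote the result. Here they are read off from (\ref{dynkin}) and (\ref{exp}).

We first check the observation of \cite[Proposition 3]{KP}. Replacing a path $X$ by $kX_{k^{-\alpha}\cdot}$ replaces $A$ by $k^{\beta}A_{k^{-\alpha}\cdot}$, and hence $X_\theta$ by $kX_{\theta(k^{-\beta}\cdot)}$. Moreover
\begin{equation}\label{clocks}
\int_0^tX_{\theta(s)}^{-\beta}\,\ud s=\int_0^{\theta(t)}X_u^{-\alpha}\,\ud u .
\end{equation}
The CB-Lamperti transform therefore takes a pssMp of index $\alpha$ to a pssMp of index $\beta$, and preserves the underlying L\'evy process.

\begin{proposition}\label{ss}
The $\alpha$-stable CB-process $Y$ is a pssMp of index $\alpha-1$. Its underlying L\'evy process $\xi$ satisfies
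\[
E\big(e^{-\lambda\xi_u}\big)=e^{u\Psi(\lambda)},\qquad\Psi(\lambda)=c\,\frac{\Gamma(\lambda+\alpha)}{\Gamma(\lambda)},\qquad\lambda>-1 .
\]
\end{proposition}

\begin{proof}
Only the exponent remains to be found. Let $0<p<1$. Integrating (\ref{dynkin}) against $\lambda^{\alpha-p-1}\ud\lambda/\Gamma(\alpha-p)$ gives
\begin{equation}\label{gamma}
\e_1\int_0^\tau X_t^{p-\alpha}\,\ud t=\frac1{c\,\Gamma(\alpha-p)}\int_0^\infty\frac{1-e^{-\lambda}}{\lambda^{1+p}}\,\ud\lambda=\frac{-\Gamma(-p)}{c\,\Gamma(\alpha-p)}=-\frac1{\Psi(-p)} .
\end{equation}
By (\ref{mellin}), the claim holds for $\lambda\in(-1,0)$. Since $\xi$ has no negative jumps, $E(e^{-\lambda\xi_u})$ is also finite for $\lambda\geq0$, and the formula extends by analyticity.
\end{proof}

In particular $\xi$ is not killed, and the constant $m=-E(\xi_1)$ of \cite{KP} equals $c\,\Gamma(\alpha)$.

\begin{theorem}\label{stable}
For each $x>0$, the process $(Y_{(T-t)-},\,0\leq t<T)$ under $\p_x$ has the law of $(X_{\theta(t)},\,0\leq t<A_{\sigma_x})$ under $\hp^\uparrow$. The processes $(X_\theta,\hp^\uparrow_y)$, $y>0$, form a pssMp of index $\alpha-1$ with underlying L\'evy process $-\xi$. The process $(X_\theta,\hp^\uparrow)$ starts from $0$, is self-similar with index $\alpha-1$, and is Markovian with the same semigroup. Its entrance law is given, for $t>0$ and measurable $f\geq0$, by
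\begin{equation}\label{gammalaw}
\he^\uparrow\big(f(X_{\theta(t)})\big)=\frac1{\Gamma(\alpha)}\int_0^\infty f\Big(\big(c(\alpha-1)t\big)^{1/(\alpha-1)}w\Big)\,w^{\alpha-1}e^{-w}\,\ud w .
\end{equation}
\end{theorem}

\begin{proof}
The scaling property passes from the laws $\hp^\uparrow_y$ to their weak limit $\hp^\uparrow$. In view of Theorem \ref{main}, Corollary \ref{entrance} and the discussion around (\ref{clocks}), it remains to identify the L\'evy process $\eta$ underlying $(X,\hp^\uparrow_y)$.

Take $q=c$ in (\ref{exp}), so that $\Phi(q)=1$ and $\mu_q$ is the Gamma law of shape $\alpha$. The mean occupation measure of $R$ before $\eq$ is $\mu_q(\ud x)/q=e^{-x}W(x)\ud x$. By Lemma \ref{occ}, the mean occupation measure after $\eq$ is therefore $(1-e^{-x})W(x)\ud x$. For $0<p<1$, (\ref{mellin}) and (\ref{exp}) now give
\[
\frac{\Gamma(\alpha-p)}{\Gamma(\alpha)}\int_0^\infty E\big(e^{-p\eta_u}\big)\,\ud u=E\int_{\eq}^\infty R_t^{-p-\alpha}\,\ud t=\frac1{c\,\Gamma(\alpha)}\int_0^\infty\frac{1-e^{-x}}{x^{1+p}}\,\ud x .
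\]
Comparing with (\ref{gamma}), we get $E(e^{-p\eta_u})=E(e^{p\xi_u})$ for all $p\in(0,1)$. Hence $\eta\ed-\xi$.
\end{proof}

Formula (\ref{gammalaw}) corrects the entrance law displayed in Theorem 3 of the arXiv version of \cite{KP}. The expression there scales linearly in $t$, whereas self-similarity of index $\alpha-1$ forces the scale $t^{1/(\alpha-1)}$. The substitution $x=w^{-(\alpha-1)}$ shows that it is, up to a constant factor, the law of $X_{\theta(t)}^{\alpha-1}$.

\section{Self-similar CBI-processes.}

We finish with the $\alpha$-stable CB-process conditioned on non-extinction, starting from its well-known description as a Doob transform (see Lambert \cite{Lam}). If the event $\Lambda$ depends on $Y$ up to time $t$, then (\ref{ext}) gives
\[
\p_x(\Lambda\,|\,T>t+s)=\e_x\left(\frac{1-e^{-Y_tv_s}}{1-e^{-xv_{t+s}}};\,\Lambda\right)\xrightarrow[s\to\infty]{}\frac1x\,\e_x(Y_t;\,\Lambda)=:\p^\uparrow_x(\Lambda).
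\]
Here we used dominated convergence, together with $v_s\to0$, $v_s/v_{t+s}\to1$ and $\e_x(Y_t)=x$. Differentiating the Laplace transform of $Y_t$ yields
\begin{equation}\label{cbi}
\e^\uparrow_x\big(e^{-\lambda Y_t}\big)=e^{-xu_t(\lambda)}\big(1+c\beta t\lambda^{\beta}\big)^{-\alpha/\beta}=\exp\Big\{-xu_t(\lambda)-\int_0^t\psi'(u_s(\lambda))\,\ud s\Big\}.
\end{equation}
This is the semigroup of the CB-process with immigration mechanism $\psi'$ (a CBI-process). It is a Feller semigroup on $[0,\infty)$ by \cite{KaW}, so $\p^\uparrow_0$ is also defined.

\begin{corollary}
The process $(Y,\p^\uparrow_x)$ is a pssMp of index $\alpha-1$. Its underlying L\'evy process $\xi^*$ satisfies $E(e^{-\lambda\xi^*_u})=e^{u\Psi(\lambda-1)}$ for $\lambda\geq0$. As $x\downarrow0$, $(Y,\p^\uparrow_x)$ converges weakly to the self-similar process $(Y,\p^\uparrow_0)$, whose entrance law is (\ref{cbi}) with $x=0$.
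\end{corollary}

\begin{proof}
The density $Y_t/x$ is invariant under scaling, so self-similarity is inherited from $Y$. For $0<p<1$, Proposition \ref{ss} and (\ref{mellin}) give
\[
\e^\uparrow_1\int_0^\infty Y_t^{p-1-\beta}\,\ud t=\e_1\int_0^TY_t^{p-\beta}\,\ud t=-\frac1{\Psi(-p)} .
\]
By (\ref{mellin}) again, the formula for $\xi^*$ holds at $\lambda=1-p$. Since $\xi^*$ has no negative jumps, it extends to $\lambda>0$ by analyticity and to $\lambda=0$ by continuity.

By the product form of (\ref{cbi}), $(Y,\p^\uparrow_x)$ is distributed as the sum of $(Y,\p^\uparrow_0)$ and an independent copy of $(Y,\p_x)$. The latter is a nonnegative martingale started at $x$, so its supremum exceeds $\epsilon$ with probability at most $x/\epsilon$. This proves the weak convergence, and the scaling property passes to the limit.
\end{proof}

\end{document}
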